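\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\lie}{\mathfrak}
\newcommand{\git}{/\!\!/}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gs}{G_{\theta}}
\newcommand{\ctt}{\tilde c_{\theta}}
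\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The fixed point scheme]{The Prym--Narasimhan--Ramanan construction and the fixed point scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60; Secondary 14D20, 14L30}
\keywords{Principal bundle, moduli, fixed point scheme, finite group scheme, invariant theory}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group with centre $Z$. A finite group $\Gamma$ of $Z$-bundles acts on the moduli space of $G$-bundles, and Barajas and Garc\'ia-Prada described the set of stable and simple fixed points over a complex curve. We turn their description into an isomorphism of moduli functors, over a proper base of any dimension and in any characteristic, for every diagonalizable finite group scheme $\Gamma$. It fails for every other finite subgroup scheme of a Jacobian of dimension at least two. For a complex curve of genus $g\ge2$ we then study the whole fixed point scheme. It is smooth exactly where the moduli space is smooth, and a component is generically reduced exactly when it contains a simple bundle. For $\Gamma$ cyclic and $g\ge4$ we decide when it is reduced, for $\GL(n,\C)$ in every degree and for all simply connected simple groups.
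\end{abstract}

\maketitle

\section{Introduction}

Tensoring by a line bundle $L$ of finite order is an automorphism of the moduli space of vector bundles over a compact Riemann surface $X$. Narasimhan and Ramanan \cite{NR} found that its stable fixed points are direct images from the cyclic \'etale cover which trivializes $L$. Nasser \cite{Na} proved the same for polystable fixed points.

Barajas and Garc\'ia-Prada \cite{BG} replaced $\GL(n,\C)$ by a connected reductive group $G$ with centre $Z$, and $L$ by a finite subgroup $\Gamma\le H^1(X,Z)$, acting on the moduli space $M(X,G)$ of polystable $G$-bundles. A homomorphism $\theta:\Gamma\to\Int(G)=G/Z$ has a stabilizer $\gs\le G$ under conjugation, and a $\gs$-bundle $F$ has a characteristic class $\ctt(F):\Gamma\to H^1(X,Z)$. Let $\widetilde M_\Gamma(X,\gs)\subset M(X,G)$ consist of the bundles induced from polystable $\gs$-bundles whose class is the inclusion of $\Gamma$. Their main theorem \cite[Theorem A]{BG} states that
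\begin{equation}\label{eq-BG}
M_*(X,G)^\Gamma\ \subset\ \bigcup_{[\theta]}\widetilde M_\Gamma(X,\gs)\ \subset\ M(X,G)^\Gamma,
\end{equation}
where $M_*(X,G)$ is the stable and simple locus and $[\theta]$ runs over conjugacy classes, and that the pieces are disjoint within $M_*(X,G)$. They then express $\gs$-bundles as twisted equivariant bundles on \'etale covers, and call the result the Prym--Narasimhan--Ramanan construction. The cyclic case of \eqref{eq-BG} goes back to Garc\'ia-Prada--Ramanan \cite{GR}. Versions for Higgs bundles and more general finite groups are given in \cite{BBG,Ba}.

These descriptions of the fixed locus are inclusions of sets. In this paper we treat the fixed locus as a scheme, and we determine how far the construction describes it. Let $\cS(X,G)$ be the moduli functor of simple $G$-bundles. Let $\cS_\Gamma(X,\gs)$ be that of the $\gs$-bundles whose class is the inclusion of $\Gamma$ and which induce a simple $G$-bundle.

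\vspace{5pt}
{\bf Theorem A} (Theorems \ref{th-iso} and \ref{th-wild}). {\it Let $X$ be a connected reduced proper scheme over an algebraically closed field, let $G$ be connected reductive, and let $\Gamma$ be a finite group scheme of $Z$-bundles over $X$.
\begin{enumerate}
\item Extension of structure group
$$\bigsqcup_{[\theta]}\cS_\Gamma(X,\gs)\longrightarrow\cS(X,G)^\Gamma$$
is a monomorphism. It is an isomorphism if $\Gamma$ is diagonalizable.
\item If $X$ is a smooth curve of genus at least $2$ and $\Gamma\subset J(X)$ is not diagonalizable, then some stable vector bundle is fixed by $\Gamma$ and is not in the image.
\end{enumerate}}
\vspace{5pt}

The isomorphism holds for every $\Gamma$ in characteristic zero. In characteristic $p$ it holds for groups of order prime to $p$ and for infinitesimal groups such as $\mu_p$, with no restriction on $G$. The proof of (1) carries out the idea of \cite[Section 3]{BG} in families, using the rigidity of homomorphisms from diagonalizable groups \cite{SGA3}. A related decomposition, for the inertia of Higgs moduli stacks, is due to Groechenig--Wyss--Ziegler \cite[Section 5]{GWZ}.

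Our second result concerns all polystable fixed points. Here $M(X,G)^\Gamma$ carries its natural scheme structure, as the largest closed subscheme on which $\Gamma$ acts trivially.

\vspace{5pt}
{\bf Theorem B} (Theorems \ref{th-components} and \ref{th-smooth}). {\it Let $X$ be a compact Riemann surface of genus $g\ge2$, let $G$ be connected reductive and let $\Gamma\le H^1(X,Z)$ be finite.
\begin{enumerate}
\item The scheme $M(X,G)^\Gamma$ is smooth at a point if and only if $M(X,G)$ is smooth at that point.
\item An irreducible component of $M(X,G)^\Gamma$ is generically reduced if and only if it meets $M_*(X,G)$.
\item Every point at which $M(X,G)^\Gamma$ is reduced lies in $\bigcup_{[\theta]}\widetilde M_\Gamma(X,\gs)$.
\end{enumerate}}
\vspace{5pt}

Thus the first inclusion in \eqref{eq-BG} extends to the entire reduced locus, and the fixed points which the construction misses all carry nilpotents. Such points exist. For example, if $G=E_7$, $|\Gamma|=2$ and $g\ge4$, the construction misses the general point of a component of dimension $33(g-1)$ and multiplicity $1+1024(g-1)^2$ --- see Proposition \ref{prop-four}.

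For $g\ge3$, Biswas--Hoffmann \cite{BH} showed that $M_*(X,G)$ is the smooth locus of $M(X,G)$. In that range Theorems A and B therefore give a modular description of the full smooth locus of the fixed point scheme.

Theorem B does not detect embedded components. For cyclic $\Gamma$ they turn out to be very common, already in the setting of Narasimhan and Ramanan.

\vspace{5pt}
{\bf Theorem C} (Theorems \ref{th-gl} and \ref{th-simple}). {\it Let $X$ be a compact Riemann surface of genus $g\ge4$, and let $\Gamma$ be cyclic of order $r\ge2$.
\begin{enumerate}
\item If $\Gamma\le J(X)$ and $r$ divides $n$, the fixed point scheme in the moduli space of vector bundles of rank $n$ and degree $d$ is reduced if and only if $\gcd(n,d)=1$ or $\gcd(n,d)=r=2$.
\item If $G$ is simple and simply connected and $\Gamma\le H^1(X,Z)$, then $M(X,G)^\Gamma$ is reduced if and only if $G\cong\SL(2,\C)$.
\end{enumerate}}
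\vspace{5pt}

Both parts fail for $g=2$ and $g=3$, so the bound on the genus is optimal --- see Remark \ref{rem-genus}. We do not classify the reduced cases in these two genera, for other groups $G$, or for non-cyclic $\Gamma$.

Section \ref{sec-families} contains the proof of Theorem A. In Section \ref{sec-local} we prove Theorem B. The key fact is that the local models are quotients of orthogonal representations, so that an invariant quadratic form always survives in the cotangent space of the fixed scheme. Sections \ref{sec-gl} and \ref{sec-simple} treat the two parts of Theorem C.

\section{The construction in families and in arbitrary characteristic}\label{sec-families}

In this section $k$ is an algebraically closed field and $X$ is a connected reduced proper $k$-scheme with a base point $x_0$. The group $G$ is connected reductive, $Z$ is its scheme-theoretic centre and $\Int(G):=G/Z$. Bundles and sheaves are taken in the fppf topology. We write $X_S:=X\times S$.

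\subsection{The action on simple bundles}

For a $k$-scheme $S$, let $P_Z(S)$ be the group of isomorphism classes of $Z$-bundles over $X_S$ trivialized along $x_0\times S$. Any morphism $X_S\to Z$ factors through $S$, so these objects have no automorphisms and $P_Z$ is a sheaf. A $Z$-bundle $L$ over $X_S$ has a class $[L]:=L\otimes(L|_{x_0\times S})^{-1}$ in $P_Z(S)$, which is trivial exactly when $L$ is pulled back from $S$. In particular $P_Z(k)=H^1(X,Z)$. We fix a finite subgroup scheme $\iota:\Gamma\hookrightarrow P_Z$.

A $G$-bundle $E$ over $X_S$ is \textbf{simple} if $Z_S\to\underline{\Aut}(E)$ is an isomorphism of sheaves over $S$. Let $\cS(X,G)$ be the sheaf associated to the functor of isomorphism classes of simple bundles. The group $P_Z$ acts on it by tensorization, and $\cS(X,G)^\Gamma$ is the fixed subsheaf.

Let $E$ be any $G$-bundle over $X_S$ and let $\phi\in\Aut(E/Z)$. The local lifts of $\phi$ to automorphisms of $E$ form a $Z$-bundle $N_\phi$ over $X_S$. Composing lifts shows that
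$$\partial:\underline{\Aut}(E/Z)\to(P_Z)_S,\qquad\phi\mapsto[N_\phi]^{-1},$$
is a homomorphism.

\begin{lemma}\label{lem-partial}
The kernel of $\partial$ is the sheaf $\underline{\Aut}(E)/Z$. Its image is the sheaf of classes $[L]$ such that $E\cong E\otimes L$ locally on the base. Hence a simple $E$ is fixed by $\Gamma$ if and only if there is a homomorphism $\phi:\Gamma_S\to\underline{\Aut}(E/Z)$ with $\partial\phi=\iota$, and then $\phi$ is unique.
\end{lemma}

\begin{proof}
To give an isomorphism $E\to E\otimes L$ which induces $\phi$ on $E/Z$ is to give an isomorphism $L^{-1}\cong N_\phi$. This yields the first two claims. If $E$ is simple, then $\partial$ is an isomorphism onto the stabilizer of $E$.
\end{proof}

\subsection{Reductions of structure group}

Let $\cH:=\underline{\Hom}(\Gamma,\Int(G))$, an affine scheme of finite type on which $G$ acts by conjugation. For $\theta\in\cH(k)$, let $\gs\le G$ be its scheme-theoretic stabilizer and let $O_\theta\cong G/\gs$ be its orbit. The orbit is a smooth locally closed subscheme of $\cH$. The formula $c_\gamma(h):=\theta_\gamma(h)h^{-1}$ defines a bimultiplicative morphism $\Gamma\times\gs\to Z$. A $\gs$-bundle $F$ over $X_S$ therefore has a class
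$$\ctt(F):\Gamma_S\to(P_Z)_S,\qquad\gamma\mapsto[c_\gamma(F)].$$
Let $\cS_\Gamma(X,\gs)$ be the sheaf associated to the functor of isomorphism classes of those $F$ which satisfy $\ctt(F)=\iota$ and induce a simple $G$-bundle.

A homomorphism $\phi:\Gamma_S\to\underline{\Aut}(E/Z)$ is the same as a morphism $f_\phi:E\to\cH$ with $f_\phi(eh)=h^{-1}f_\phi(e)h$. The correspondence is given by $\phi_\gamma(\bar e)=\bar e\,f_\phi(e)(\gamma)$, where $\bar e$ is the image of $e$ in $E/Z$. We say that $\phi$ has \textbf{type} $\theta$ if $f_\phi$ factors through $O_\theta$.

\begin{lemma}\label{lem-reduction}
Let $E$ be any $G$-bundle over $X_S$.
\begin{enumerate}
\item Homomorphisms $\phi$ of type $\theta$ correspond bijectively to reductions $F$ of $E$ to $\gs$, and $\partial\phi=\ctt(F)$.
\item If $\Gamma$ is diagonalizable, every $\phi$ has a type, Zariski locally on $S$.
\end{enumerate}
\end{lemma}

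\begin{proof}
(1) Equivariant morphisms $f:E\to O_\theta$ correspond to reductions via $F=f^{-1}(\theta)$. Let $\gamma$ be a point of $\Gamma_S$. After a cover of the base we can lift $\theta_\gamma$ to a point $s$ of $G$. Choose local sections $e_i$ of $F$ with $e_j=e_ih_{ij}$, and define local lifts of $\phi_\gamma$ by $\psi_i(e_i)=e_is$. Then
$$\psi_i(e_j)=e_ish_{ij}=e_ih_{ij}s\,c_\gamma(h_{ij})=\psi_j(e_j)\,c_\gamma(h_{ij}).$$
So $N_{\phi_\gamma}$ has cocycle $c_\gamma(h_{ij})^{-1}$, and $\partial\phi_\gamma=[c_\gamma(F)]$.

(2) The tangent space $T_\theta\cH$ is the space of $1$-cocycles of $\Gamma$ in $\mathrm{Lie}(\Int(G))$. Since $\Gamma$ is linearly reductive, every cocycle is a coboundary, so $T_\theta\cH=T_\theta O_\theta$. A surjection from a noetherian local ring onto a regular local ring of the same embedding dimension is an isomorphism. Hence every $O_\theta$ is an open subscheme, and $\cH$ is the disjoint union of finitely many orbits. The orbit in which $f_\phi$ lands is then a locally constant function on $X_S$. It comes from $S$ because $X$ is connected.
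\end{proof}

\begin{theorem}\label{th-iso}
Extension of structure group defines a monomorphism
$$\bigsqcup_{[\theta]}\cS_\Gamma(X,\gs)\to\cS(X,G)^\Gamma,$$
which is an isomorphism if $\Gamma$ is diagonalizable.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem-partial} and \ref{lem-reduction}(1), the bundle induced by $F$ is fixed. Suppose that $F$ and $F'$ induce the same simple bundle $E$ over a non-empty base. The corresponding homomorphisms coincide by the uniqueness in Lemma \ref{lem-partial}. So they have the same type, and $F=F'$ as reductions of $E$. This proves injectivity.

If $E$ is simple and fixed, Lemma \ref{lem-partial} provides $\phi$. For diagonalizable $\Gamma$, Lemma \ref{lem-reduction} turns $\phi$, locally on $S$, into a reduction $F$ with $\ctt(F)=\iota$.
\end{proof}

For a complex curve, $M_*(X,G)$ represents the stable part of $\cS(X,G)$. The stable part of Theorem \ref{th-iso} is then an isomorphism of schemes onto $M_*(X,G)^\Gamma$.

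\subsection{Groups which are not diagonalizable}

\begin{theorem}\label{th-wild}
Let $X$ be a smooth projective curve of genus at least $2$, and let $\Gamma\subset J(X)$ be a finite subgroup scheme which is not diagonalizable. For some $n$ there is a stable vector bundle of rank $n$ which is fixed by $\Gamma$ and does not come from any $\cS_\Gamma(X,(\GL_n)_\theta)$.
\end{theorem}

\begin{proof}
The characteristic $p$ is positive, and $\Gamma$ contains a subgroup $\Gamma_1$ isomorphic to $\Z/p\Z$ or to $\alpha_p$. Pull back multiplication by the order of $\Gamma$ along an Abel--Jacobi embedding $X\to J(X)$. Let $q:X'\to X$ be the normalization of a reduced irreducible component of this pullback. By autoduality of the Jacobian, $q^*$ is trivial on the group scheme $\Gamma$. Moreover, $q$ is an iterated Frobenius morphism, of degree $e$ say, followed by an \'etale Galois cover.

Direct images under both kinds of morphism preserve semistability on curves of positive genus; see \cite{Sun} for the Frobenius. So $E:=q_*\xi$ is semistable of rank $n=\deg q$ for every line bundle $\xi$. Choose $\deg\xi$ so that $\deg E$ is prime to $n$. Then $E$ is stable, and it is fixed by the projection formula. The automorphism $\phi_\gamma$ is induced by multiplication by a trivializing section of $q^*\gamma$. We show that the conjugacy class of $\phi|_{\Gamma_1}$ on the fibre $E_x$ depends on $x$. Then $\phi$ has no type, and the theorem follows from Lemmas \ref{lem-partial} and \ref{lem-reduction}(1).

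If $\Gamma_1=\langle L\rangle\cong\Z/p\Z$, local trivializations of $L$ turn the section into units $u_i$ of $q_*\mathcal O_{X'}$. Their powers $a_i:=u_i^p$ lie in $\mathcal O_X^*$, and the forms $da_i/a_i$ glue to a regular form $\omega$ on $X$.

If $\Gamma_1\cong\alpha_p$, its Lie algebra is spanned by a class $(\eta_{ij})\in H^1(X,\mathcal O_X)$ killed by Frobenius and by $q^*$. Write $\eta_{ij}=u_j-u_i$ with $u_i$ in $q_*\mathcal O_{X'}$, and $\eta_{ij}^p=a_j-a_i$ with $a_i$ in $\mathcal O_X$. The functions $u_i^p-a_i$ glue to a constant, which we may take to be zero. Let $\omega$ be the regular form given by the $da_i$.

In both cases $\omega\ne0$. Otherwise each $a_i$ is a $p$-th power, so $u_i$ lies in $\mathcal O_X$, and $L$ or $\eta$ is trivial. Multiplication by $u_i$ on $E_x$ represents the image of $L$ in $\PGL(E_x)$, or that of $\pm\eta$ in $\lie{pgl}(E_x)$. It has the single eigenvalue $\lambda=a_i(x)^{1/p}$, and the dimension of its eigenspace depends only on the conjugacy class.

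Let $m_x$ be the order of $a_i-a_i(x)=(u_i-\lambda)^p$ at $x$. The fibre $E_x$ is a sum of $n/e$ modules $k[t]/(t^e)$, and on each of them $u_i-\lambda$ has order $em_x/p$ in $t$. The eigenspace thus has dimension $n\min(1,m_x/p)$. This equals $n/p$ exactly when $\omega(x)\neq0$. Since the genus is at least $2$, the form $\omega$ has a zero.
\end{proof}

\section{The fixed point scheme at polystable bundles}\label{sec-local}

From now on $k=\C$ and $X$ is a compact Riemann surface of genus $g\ge2$. We abbreviate $M(X,G)$ and $M_*(X,G)$ to $M$ and $M_*$. Recall that a polystable bundle lies in $M_*$ exactly when its automorphism group is $Z$. A subscript $0$ on a group denotes its identity component.

\subsection{Local models}

Let $E\in M^\Gamma$ be polystable. By Ramanathan's theorem \cite{Ra}, $E/Z$ is given by a representation $\rho$ of $\pi_1(X)$ in a maximal compact subgroup $K$ of $\Int(G)$. The group $\Aut(E/Z)$ is the centralizer of $\rho$ in $\Int(G)$; see \cite[Section 2]{BH}. Put
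$$A=A_E:=\Aut(E)/Z,\qquad B=B_E:=\partial^{-1}(\Gamma),\qquad V:=H^1(X,E(\lie g)).$$
By Lemma \ref{lem-partial} there is an exact sequence
\begin{equation}\label{eq-ext}
1\to A\to B\xrightarrow{\partial}\Gamma\to1 .
\end{equation}
Both groups have the same Lie algebra as $\Aut(E/Z)$. So they are reductive, and $B\cap K$ is maximal compact in $B$. For a $B$-module $U$ we write
$$Y(U):=(U\git A)^\Gamma$$
for the fixed point scheme. We call $U$ \textbf{orthogonal} if it has a real form stable under a maximal compact subgroup.

\begin{proposition}\label{prop-slice}
There is a $\Gamma$-equivariant isomorphism of analytic germs $(V\git A,0)\cong(M,E)$. If a closed orbit $Av$ corresponds to $E'$, then $\Aut(E')/Z$ is conjugate in $\Int(G)$ to the stabilizer $A_v$. As a $B$-module,
\begin{equation}\label{eq-V}
V\cong\lie g^{\oplus(g-1)}\oplus\lie g^\rho .
\end{equation}
In particular $V$ is faithful and orthogonal.
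\end{proposition}

\begin{proof}
We use Luna's slice theorem \cite{Lu} in the following form \cite[Theorem 1.2 and Section 4]{AHR}. Consider a smooth stack with affine diagonal and a good moduli space, and a closed point with stabilizer $H$ and tangent space $T$. Near this point the stack is isomorphic to $[T/H]$, \'etale locally over the good moduli space.

Bundles trivialized at $x_0$ are rigid, so $\Gamma$ acts on the stack $\mathcal M$ of semistable $G$-bundles. Apply the theorem to $[\mathcal M/\Gamma]$. The stabilizer of $E$ is the group $\widehat B$ of pairs $(\gamma,E\xrightarrow{\sim}E\otimes\gamma)$, which acts on $V$ through $\widehat B/Z=B$.

A torsor under an affine group over the germ of $[T/H]$ is determined by its restriction to the origin. Indeed, the scheme of isomorphisms between two torsors is smooth and affine, and $H$ is reductive. Hence the $\Gamma$-torsor $\mathcal M\to[\mathcal M/\Gamma]$ becomes $[V/\Aut(E)]\to[V/\widehat B]$. Passing to good moduli spaces gives the first claim. The same remark applied to the universal $G$-bundle at $x_0$ gives the second.

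The actions of $B$ and $\pi_1(X)$ on $\lie g$ commute, so $\lie g=\bigoplus_\sigma\sigma\otimes N_\sigma$, with $\sigma$ running over irreducible $B$-modules and $N_\sigma$ a unitary representation of $\pi_1(X)$. The holomorphic bundle attached to $N_\sigma$ has degree zero, and its sections are the invariants $N_\sigma^\rho$. By Riemann--Roch, its $H^1$ has dimension $(g-1)\dim N_\sigma+\dim N_\sigma^\rho$. This proves \eqref{eq-V}.
\end{proof}

Write $V=V^A\oplus U$, where $U$ is the sum of the non-trivial irreducible $A$-submodules. We call $U$ the \textbf{moving part} of $V$. It is an orthogonal $B$-module, and
\begin{equation}\label{eq-germ}
(M^\Gamma,E)\cong(V^B\times Y(U),0).
\end{equation}
We compare algebraic groups by dimension first and by number of components second. A closed orbit with non-zero component in $Y(U)$ has a stabilizer strictly smaller than $A$.

\subsection{Fixed points in orthogonal quotients}

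The next lemma holds for any extension \eqref{eq-ext} with $B$ reductive.

\begin{lemma}\label{lem-orth}
Let $B_c\le B$ be maximal compact and $A_c:=A\cap B_c$. Let $U\ne0$ be a $B$-module with $U^A=0$ and with a $B_c$-stable real form $U_\R$, which we equip with an invariant Euclidean norm. Put $Y:=Y(U)$.
\begin{enumerate}
\item The non-zero space $(S^2U^*)^B$ embeds in the cotangent space of $Y$ at $0$.
\item Suppose that $Y$ is smooth at $0$ and that $A$ acts freely on every non-zero closed orbit lying over $Y$. Then $\dim(S^2U^*)^B=1$. Moreover, there is a complement $\Lambda\le B_c$ to $A$ such that $U_\R^\Lambda\neq0$ and the centralizer of $\Lambda$ in $A_c$ is transitive on the unit sphere of $U_\R^\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\lie m\subset\C[U]^A$ be the ideal of the origin. The cotangent space of $Y$ is the space of $\Gamma$-coinvariants of $\lie m/\lie m^2$. There are no linear invariants, so the degree two part of $\lie m/\lie m^2$ is $(S^2U^*)^A$. Its coinvariants are identified with $(S^2U^*)^B$, which contains the squared norm $q$.

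(2) The quotient $Q=U\git A$ and the action of $\Gamma$ are defined over $\R$, hence so is $Y$. We use three standard facts about the quotient map $\varpi:U_\R\to Q(\R)$ (see \cite{PS}). It is proper, its non-empty fibres are $A_c$-orbits, and the $A$-orbit of a real vector is closed.

The graded algebra $\R[Y]$ is regular at the origin, so it is a polynomial ring in $\delta$ homogeneous generators. By (1) we may take $q$ as one of them. The set $\Omega:=\varpi(U_\R)\cap Y(\R)$ is closed in $Y(\R)=\R^\delta$ and lies in the half-space $q\ge0$.

If $u\in U_\R$ is non-zero and lies over $Y$, then its orbit is closed and free. So $U\to Q$ is a principal bundle near $\varpi(u)$, and $\varpi$ is a submersion at $u$. Thus $\Omega\setminus\{0\}$ is open in $\R^\delta\setminus\{0\}$.

It is also non-empty. Since $\delta\ge1$, there is a non-zero closed orbit $Au$ over $Y$. This orbit is $B$-stable and free, so $\Lambda:=B_u$ is a complement to $A$. After moving $u$, the finite group $\Lambda$ lies in $B_c$. Then $U_\R^\Lambda\ne0$, and $\varpi(U_\R^\Lambda)\subset\Omega$.

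Therefore $\R^\delta\setminus\{0\}$ is disconnected. So $\delta=1$ and $\C[Y]=\C[q]$, and the first claim follows from (1). Two unit vectors $u,u'\in U_\R^\Lambda$ now have the same image in $Y$, so $u'=au$ with $a\in A_c$. Both have stabilizer $\Lambda$ in $B$. Hence $a$ normalizes $\Lambda$, and $[a,\Lambda]\subset A\cap\Lambda=1$.
\end{proof}

\subsection{Generically reduced components}

\begin{theorem}\label{th-components}
An irreducible component of $M^\Gamma$ is generically reduced if and only if it meets $M_*$. Every point at which $M^\Gamma$ is reduced lies in some $\widetilde M_\Gamma(X,\gs)$.
\end{theorem}

\begin{proof}
The open set $M_*$ is smooth, hence so is $M_*^\Gamma$. Now let $C$ be a generically reduced component which does not meet $M_*$. Let $D\subset C$ be a non-empty reduced open subscheme of $M^\Gamma$, and choose $E\in D$ with $A_E$ minimal. By minimality, the cone $Y(U)$ in \eqref{eq-germ} has no point other than $0$. On the other hand, $A\ne1$ acts faithfully on $V$, so $U\neq0$. By Lemma \ref{lem-orth}(1), $Y(U)$ has a non-zero cotangent space. So it is not reduced, which is a contradiction.

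The reduced locus is open, so by the first part each of its points $E$ is a limit of points of $M_*^\Gamma$. By Proposition \ref{prop-slice} there is a $B$-stable closed orbit $Av$ with $A_v=1$. Then $B_v$ splits \eqref{eq-ext}. By Lemma \ref{lem-reduction}, the splitting gives a reduction $F$ of $E$ to some $\gs$, with $\ctt(F)=\iota$. A $\gs$-reduction of a polystable bundle is polystable \cite[Proposition 3.5]{BG}.
\end{proof}

\subsection{Smooth points}

In genus two the moduli space can be smooth at bundles which are not simple, so we first adjust the local model. Write $\Int(G)=G'\times G''$, where $G'$ is the product of the factors $\PGL(2,\C)$ if $g=2$, and $G'=1$ if $g\ge3$. Let
$$R:=(A\cap G')_0,\qquad\bar A=\bar A_E:=A/R,\qquad\bar B:=B/R,\qquad W:=V\git R.$$
For $g\ge3$ nothing has changed.

\begin{lemma}\label{lem-two}
The variety $W$ is a faithful orthogonal $\bar B$-module. It is the sum of the part of \eqref{eq-V} coming from $\mathrm{Lie}(Z)\oplus\mathrm{Lie}(G'')$ and of one three-dimensional module $W_i$ for each factor of $G'$. On $W_i$ the group acts by diagonal matrices with entries $\pm1$ and determinant $1$. The closed orbit in $W$ corresponding to a fixed bundle $E'$ near $E$ has stabilizer in $\bar A$ isomorphic to $\bar A_{E'}$.
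\end{lemma}

\begin{proof}
The $i$-th factor of $G'$ contributes a factor $R_i$ to $R$ and a summand $V_i=\lie{sl}_2\oplus\mathrm{Lie}(R_i)$ to $V$. Put $W_i=V_i\git R_i$, and let $Z_i$ be the centralizer of $\rho$ in this factor.

If $R_i=1$, then $W_i=\lie{sl}_2$. The group $Z_i$ has exponent at most two, because the centralizer of an element of larger finite order is a torus. If $R_i=\C^*$, the coordinates of $W_i$ are the two coordinates of weight zero and the product of the other two. Then $Z_i$ acts through $\diag(\epsilon,\epsilon,1)$, where $\epsilon$ is the sign character of the Weyl group. If $R_i=\PGL(2,\C)$, the coordinates are the three scalar products and the action is trivial. In each case the kernel of the action of $Z_i$ is $R_i$.

In each case the closed $R_i$-orbits also have connected stabilizers. So for a closed orbit $Av$ we have $R_v=(A_v\cap G')_0$. The image of $v$ in $W$ has stabilizer $A_v/R_v$, and the last claim follows from Proposition \ref{prop-slice}.
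\end{proof}

\begin{theorem}\label{th-smooth}
For $E\in M^\Gamma$ the following are equivalent: {\rm(a)} $\bar A_E=1$; {\rm(b)} $M$ is smooth at $E$; {\rm(c)} $M^\Gamma$ is smooth at $E$.
\end{theorem}

\begin{proof}
Since $V\git A=W\git\bar A$, (a) implies (b). Clearly (b) implies (c). Suppose that some $E$ satisfies (c) but not (a), and choose one with $\bar A_E$ minimal. Let $U\ne0$ be the moving part of $W$. Then $Y(U)$ is smooth at $0$. Nearby points of $M^\Gamma$ also satisfy (c), so by minimality and scaling every non-zero closed orbit over $Y(U)$ is free. Thus Lemma \ref{lem-orth}(2) applies to $(\bar A,\bar B,U)$. In particular, $U$ is not a sum of two non-zero orthogonal modules.

If $U\subset W_i$, then $U$ is a line and $\bar A$ acts trivially on $W_i/U$. The determinant is $1$, so $\bar A$ acts trivially on $U$, which is absurd. Hence
$$U\cong\lie p^{\oplus(g-1)}\oplus\lie p^\rho,$$
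where $\lie p$ is the moving part of $\lie g'':=\mathrm{Lie}(G'')$. This forces $g=2$ and $\lie p^\rho=0$, and finishes the proof for $g\ge3$.

Let $g=2$, so that $U=\lie p$. Take $\lie p_\R=\lie p\cap\mathrm{Lie}(K)$ as real form. Since $\lie p^\rho=0$, the group $\bar A$ acts trivially on its own Lie algebra $(\lie g'')^\rho$. So $\bar A_0$ is a central torus of $\bar A$. Let $\Lambda$ be as in Lemma \ref{lem-orth}(2), and let $N$ be its centralizer in $\bar A_c$. The group $N_0$ is a torus and $N$ is transitive on the unit sphere of $\lie p_\R^\Lambda$. Hence $\dim\lie p_\R^\Lambda\le2$.

The real module $\lie p_\R$ is irreducible, so $\mathbb D:=\End_{\bar B_c}(\lie p_\R)$ is a division algebra. It acts on $\lie p_\R^\Lambda\ne0$, so it is $\R$ or $\C$. As $\rho$ commutes with $B$, the fundamental group acts on $\lie p_\R$ by elements of norm one in $\mathbb D$.

The subalgebra $\lie i$ generated by $\lie p$ is normalized by $\lie p$ and by $(\lie g'')^A$, so it is a non-zero ideal of $\lie g''$. The closure of the image of $\pi_1(X)$ in $\Int(\lie i)$ embeds in a circle. It is therefore topologically generated by one element, and it fixes a Cartan subalgebra $\lie t$ of $\lie i$ pointwise. Then $\lie t\subset(\lie g'')^\rho$ is fixed by $A$ and lies in $\mathrm{Lie}(A)$. It follows that $\lie i^A=\lie t$ and that $\lie p$ is the sum of all the root spaces of $\lie i$.

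Finally, some automorphism of $\lie i$ acts on $\lie p$ by $-1$. If $\mathbb D=\R$, an element of $\pi_1(X)$ does so, because $\lie p^\rho=0$. If $\mathbb D=\C$, then $\dim\lie p_\R^\Lambda=2$, so $N_0$ acts non-trivially. It commutes with $\bar B=\bar A\Lambda$, so it acts through the whole unit circle of $\mathbb D$, which contains $-1$.

Consequently no root of $\lie i$ is a sum of two roots, and $\lie i$ is a sum of copies of $\lie{sl}_2$. This contradicts the definition of $G''$.
\end{proof}

\section{Action of a finite order line bundle on vector bundles}\label{sec-gl}

In the last two sections $g\ge4$, and $\Gamma=\langle L\rangle$ has order $r\ge2$.

\subsection{Detecting nilpotents}

Keep the notation of Proposition \ref{prop-slice}, and let $U$ be any $B$-submodule of $V$. Then $\C[Y(U)]=\C[U]^A/I$, where $I$ is generated by the eigenvectors of $\Gamma$ with non-trivial character. The $\Gamma$-invariant part of $I$ lies in $\lie m^2$. Since $U$ is a direct summand of $V$, the ring $\C[Y(U)]$ is a subring of the graded ring $\C[Y(V)]$.

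By a \textbf{lift} we mean a semisimple element $s\in B$ with $\partial s=L$. If a closed orbit $Au$ lies over $Y(U)$, then $B_u$ surjects onto $\Gamma$ and so contains a lift. We call $f\in\C[U]^A$ a \textbf{witness} if $f\notin I$ and $f$ vanishes on $U^s$ for every lift $s$. A witness is a non-zero nilpotent of $\C[Y(U)]$. Its existence shows that $M^\Gamma$ is not reduced at $E$.

We will use the standard polynomial
$$\St_4(y_1,\dots,y_4)=\sum_\sigma\mathrm{sgn}(\sigma)\,y_{\sigma(1)}\cdots y_{\sigma(4)}.$$
Following Rosset \cite{Ro}, we compute it as the coefficient of $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ in $(\sum\epsilon_iy_i)^4$, where the $\epsilon_i$ generate an exterior algebra.

\begin{theorem}\label{th-gl}
Let $L$ be a line bundle of order $r$ and let $n=rm$. The fixed point scheme of $L$ in the moduli space of vector bundles of rank $n$ and degree $d$ is reduced if and only if $\gcd(n,d)=1$ or $\gcd(n,d)=r=2$.
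\end{theorem}

The proof occupies the next two subsections.

\subsection{The non-reduced cases}

Stable fixed bundles exist in every degree and in every rank divisible by $r$. Indeed, a general stable bundle on the cyclic cover defined by $L$ differs from its Galois translates, by a dimension count, and so its direct image is stable \cite[Proposition 3.1]{NR}.

Put $\ell:=\gcd(m,d)$, and let $E_0$ be a stable fixed bundle of rank $n/\ell$ and degree $d/\ell$. For an isomorphism $h:E_0\to E_0\otimes L$ and $r\nmid j$, we have $\tr h^j\in H^0(X,L^j)=0$. So $\Gamma$ acts on the fibres of $\End(E_0)$ by a multiple of the regular representation. By \eqref{eq-V}, every character occurs in $\Ext^1(E_0,E_0)$ at least $(g-1)r\ge6$ times.

For $j\le\ell$ consider $E=E_0^{\oplus j}\oplus(E_0\otimes\xi)^{\oplus(\ell-j)}$, with $\xi\in J(X)$ general. Then $V$ contains $\lie{sl}_j\otimes\Ext^1(E_0,E_0)$. On this submodule $A$ and $B$ act through their quotients $\PGL(j,\C)$ and $\PGL(j,\C)\times\Gamma$.

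\emph{Case 1: $r\ge3$ and $\ell\ge2$.} Take $j=2$. Let $U=\lie{sl}_2^{\oplus3}$, with $L$ acting on the summands by $\zeta,\zeta,\zeta^{-2}$, where $\zeta$ is a primitive $r$-th root of unity. The cubic $f=\tr(x[y,z])$ is $B$-invariant and is not in $\lie m^2$, so $f\notin I$. If $f(x,y,z)\ne0$ at a point of $U^s$, then $x,y,z$ is a basis of eigenvectors for an inner automorphism of $\lie{sl}_2$, and no eigenvalue equals $1$. This is impossible, so $f$ is a witness.

\emph{Case 2: $r=2$ and $\ell\ge3$.} Take $j=3$. Let $U=\lie{sl}_3^{\oplus5}$, with $L$ fixing the components $u_1,\dots,u_4$ and changing the sign of the last component $v$. Put
$$f=\tr\big(v^2\,\St_4(u_1,\dots,u_4)\big).$$
This choice is suggested by the degree six generators in \cite{AP}. A lift has the form $s=(\sigma,L)$. If $\sigma=1$, then $v=0$ on $U^s$. Otherwise the $u_i$ commute with $\sigma$, so they are block diagonal with blocks of size at most two. Then $\St_4$ vanishes by the Amitsur--Levitzki identity. So $f$ vanishes on every $U^s$.

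Suppose that $f\in I$. Matrix invariants are generated by traces of words \cite{Pr}, so $f$ is a combination of products of traces in which the two letters $v$ occur in different traces. Alternate over the $u_i$ and put $u=\sum\epsilon_iu_i$. Since $\tr v=\tr u=\tr u^2=0$, we obtain an identity
$$\tr(v^2u^4)=a\tr(vu)\tr(vu^3)+b\tr(vu^2)^2$$
with constants $a,b$. Evaluate at $v=\diag(1,1,-2)$ and the matrix units $(u_1,\dots,u_4)=(e_{12},e_{21},e_{13},e_{31})$. Then $\tr(vu)=0$ and $\tr(vu^2)=3\epsilon_3\epsilon_4$, so the right side vanishes. The diagonal of $u^4$ is $(2,-1,-1)\epsilon_1\epsilon_2\epsilon_3\epsilon_4$, so the left side is $-3\epsilon_1\epsilon_2\epsilon_3\epsilon_4$. This contradiction shows that $f$ is a witness.

\emph{Case 3: $r\ge3$, $\ell=1$ and $\gcd(n,d)>1$.} Let $t$ be a prime dividing $n$ and $d$. Then $t\nmid m$ and $t\mid r$. Let $F$ be a stable bundle of rank $n/t$ and degree $d/t$ which is fixed by $L^t$. It is not fixed by $L$, because $r$ does not divide its rank. So the bundles $F_i=F\otimes L^i$, $i\in\Z/t\Z$, are pairwise non-isomorphic. Take $E=\bigoplus F_i$, so that $A=(\C^*)^t/\C^*$.

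A lift $s$ permutes the factors of $A$ cyclically, so $a\mapsto asa^{-1}s^{-1}$ is an isogeny of $A$. Hence all lifts are conjugate under $A$. The element $s^t$ is central in $B$, and so it is independent of the lift.

Suppose that $t<r$. Then $s^t$ comes from isomorphisms $F_i\to F_i\otimes L^t$, which have trace zero. So it acts non-trivially on the fibres of $\mathcal Hom(F_i,F_j)$. Let $U\ne0$ be the sum of the eigenspaces of $s^t$ with eigenvalue different from $1$ in the moving part of $V$. It is orthogonal, and $U^s=0$ for every lift. By Lemma \ref{lem-orth}(1), a non-zero invariant quadratic form on $U$ is a witness.

Suppose that $t=r$. The $r$-th power of an isomorphism $E\to E\otimes L$ acts by the same scalar on all the $F_i$, so $s^r=1$. Let $U=\bigoplus_{i\ne j}\Ext^1(F_i,F_j)$. Each summand has dimension at least $g-1\ge3$. Choose coordinates $x_{ij}^a$ on the summands so that $\langle s\rangle$ permutes them by translating $i$ and $j$, without changing the label $a$.

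Regard $x_{ij}^a$ as an arrow from $i$ to $j$. The simple oriented cycles form a basis of $\lie m/\lie m^2$, so their orbits under translation form a basis of the cotangent space of $Y(U)$. The polynomial
$$f=(x^1_{01}x^2_{12}-x^2_{01}x^1_{12})\,x^3_{20}$$
is a difference of two simple cycles. They are not translates of each other, as the arrow labelled $3$ shows, so $f\notin I$. At a vector fixed by any lift, the tuples $(x^a_{01})_a$ and $(x^a_{12})_a$ are proportional. Thus $f$ is a witness.

\emph{Case 4: $r=2$, $\ell=2$ and $\gcd(n,d)=4$.} Here $n/4$ is odd. Take general stable bundles $F_0,F_1$ of rank $n/4$ and degree $d/4$, and set $F_2=F_0\otimes L$ and $F_3=F_1\otimes L$. These four bundles are pairwise non-isomorphic. For their direct sum, choose a lift of order two and coordinates $x^a_{ij}$ which it permutes by adding $2$ to $i,j\in\Z/4\Z$. The argument just given shows that
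$$f=(x^1_{01}x^2_{23}-x^2_{01}x^1_{23})\,x^3_{12}\,x^1_{30}$$
is a witness.

Cases 1 and 3 cover $r\ge3$ with $\gcd(n,d)>1$. For $r=2$ we have $\gcd(n,d)\in\{\ell,2\ell\}$, so Cases 2 and 4 cover $\gcd(n,d)\ge3$.

\subsection{The reduced cases}

If $\gcd(n,d)=1$, the moduli space is smooth, and so is the fixed point scheme. Let $\gcd(n,d)=r=2$. A fixed bundle $E$ which is not stable has exactly two stable summands. Let $U$ be the moving part of $V$. There are three possibilities.

If $E=F\oplus(F\otimes L)$ with $F\not\cong F\otimes L$, choose coordinates as in Case 3. Then $U\git A$ is the variety of matrices $(x_{01}^ax_{10}^b)$ of rank at most one, and $L$ acts by transposition. So $Y(U)$ is defined by the $2\times2$ minors of a generic symmetric matrix. It is a Veronese cone, and it is reduced.

If $E$ is a sum of two non-isomorphic fixed bundles, then $U\git A$ is again a variety of matrices of rank at most one. In eigenbases for a lift of order two, $Y(U)$ is defined by the $2\times2$ minors of a generic block diagonal matrix with two rectangular blocks $P$ and $Q$. This ideal is the intersection of the prime ideals $(I_2(P),Q)$ and $(P,I_2(Q))$, where $I_2$ denotes the ideal of $2\times2$ minors.

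It remains to treat $E=E_0^{\oplus2}$. Then $A=\SO(3,\C)$, and $U$ consists of tuples of vectors $u_i,v_j\in\C^3$. The element $L$ fixes the $u_i$ and changes the sign of the $v_j$. The invariants are generated by the scalar products $(a,b)$ and the determinants $[a,b,c]$ \cite{We}. A product of two determinants is a Gram determinant, and
$$[a,b,c](d,e)-[a,b,d](c,e)+[a,c,d](b,e)-[b,c,d](a,e)=0.$$
The ideal $I$ is generated by the invariants of the forms $(u,v)$, $[u,u',v]$ and $[v,v',v'']$. Modulo $I$, the two kinds of identity give
\begin{gather*}
[u,u',u''](v,v')\equiv0,\qquad[u,u',u''][u''',v,v']\equiv0,\qquad[u,v,v'](u',u'')\equiv[u',v,v'](u,u''),\\
(u,u'')(u',u''')(v,v')\equiv(u,u''')(u',u'')(v,v').
\end{gather*}
The last congruence comes from expanding $[u,u',v][u'',u''',v']$.

Hence the part of $\C[Y(U)]$ of positive degree in the $v_j$ is spanned by products of factors $(u,u')$ and $(v,v')$ and at most one factor $[u,v,v']$. Each such product is symmetric in its arguments $u$. So this part is a sum of symmetric powers for the general linear group acting on the indices of the $u_i$. The part of degree zero in the $v_j$ is a ring of invariants, and it is reduced.

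Suppose that the nilradical is non-zero. It then contains a non-zero highest weight vector of positive degree in the $v_j$, which involves only one of the vectors $u_i$, say $u$. This element is represented by
$$f=(u,u)^ah(v)\qquad\text{or}\qquad f=(u,u)^a\big(u,\Phi(v)\big),\quad\text{with }\Phi=\sum h_{ij}(v)\,v_i\times v_j .$$
Let the $v_j$ lie in a non-degenerate plane and let $u$ be a non-zero normal vector. This point is fixed by $L$ composed with the half-turn about $u$, so $f$ vanishes there. Since $\Phi(v)$ is a multiple of $u$, we get $h(v)=0$ or $\Phi(v)=0$, respectively.

By density, $f$ vanishes whenever the $v_j$ span at most a plane. So $f$ lies in the prime ideal of $\C[U]$ generated by the minors $[v,v',v'']$. Applying the Reynolds operator gives $f\in I$, a contradiction. This completes the proof of Theorem \ref{th-gl}.\qed

\begin{remark}\label{rem-genus}
For $g\in\{2,3\}$ and $n=r=3$, the fixed point scheme is reduced in every degree. The non-stable fixed points are those of Case 3 with $t=3$, and there are now at most two labels. The ring $\C[Y(U)]$ is generated by the classes $w_{ab}$ of the $2$-cycles and the classes $P_{abc}$, $Q_{abc}$ of the $3$-cycles in the two directions. The latter are cyclically symmetric in their labels, hence symmetric.

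Translating cycles and exchanging parallel arrows shows that, in any product of generators, the labels of two arrows of the same direction can be swapped. Moreover, each product $PQ$ is a product of three classes $w$. So a product of generators is determined by the monomial to which it restricts on $U^s$, and $\C[Y(U)]$ embeds in $\C[U^s]$.
\end{remark}

\section{Action of a cyclic group for simply connected simple groups}\label{sec-simple}

Let $G$ be simple and simply connected. We regard $L$ as a homomorphism $\gamma:\pi_1(X)\to Z$, with image $C\ne1$. Polystable bundles are given by unitary representations $\rho:\pi_1(X)\to G$. The group $B$ is the image in $\Int(G)$ of the group of elements which conjugate $\rho$ to some $\gamma^j\rho$. We write $a_1,b_1,\dots,a_g,b_g$ for standard generators of $\pi_1(X)$.

\subsection{Components missed by the construction}

The centre acts on the extended Dynkin diagram. The \textbf{marks} $m_i$ of the nodes are the coefficients of the relation $\sum m_i\alpha_i=0$ with $m_0=1$.

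\begin{proposition}\label{prop-four}
Let $C=Z$, and let $G$ be $\Sp(6,\C)$, $\Spin(8,\C)$ or $E_7$. There is a fixed bundle $E$ with $B=\langle s\rangle\cong\Z/4\Z$ and $A=\langle s^2\rangle$. It lies in no $\widetilde M_\Gamma(X,\gs)$. The component of $M^\Gamma$ through $E$ has dimension $(g-1)\dim\lie g^s$ and multiplicity $1+(g-1)^2\nu^2$, where $\nu>0$ is the multiplicity of $\sqrt{-1}$ as an eigenvalue of $s$ on $\lie g$.
\end{proposition}

\begin{proof}
In each case $r=2$, and $C$ has an orbit $O$ of nodes whose marks add up to $4$. It consists of the two middle nodes, the four outer nodes and the branch node, respectively. Let $s$ be the exponential of the point of the fundamental alcove whose affine root coordinates are $1/4$ on $O$ and $0$ elsewhere. This point is fixed by $C$. So for each $c\in C$, a Weyl group element inducing the corresponding symmetry of the diagram conjugates $s$ to $cs$.

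In the compact form of $G$, let $H$ be the group of elements $h$ with $hsh^{-1}\in Cs$. The centralizer of $s$ is connected, so it equals $H_0$, and $H/H_0\cong C$. An element of $\Int(G)$ which centralizes $H$ lies in the maximal torus. The roots $\alpha_i$ outside $O$ take the value $1$ on it, and those in $O$ take a common value $\tau$. The relation between the roots gives $\tau^4=1$. Hence the centralizer of $H$ in $\Int(G)$ is $\langle s\rangle\cong\Z/4\Z$.

We construct $\rho:\pi_1(X)\to H$ with dense image and inducing $\gamma$ on $H/H_0$. The mapping class group surjects onto $\Sp(2g,\mathbb F_2)$. So we may assume that $\gamma$ is trivial on all generators except $a_1,a_2$, or on all except $a_1,b_1$. Lift its values on these two generators to $H$. Send $a_3,a_4$ to topological generators of $H_0$, which exist by Auerbach's theorem \cite{HM}, and send the other generators to $1$. In the first case this defines $\rho$.

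In the second case we must still satisfy the surface relation. The torus $H_0/[H_0,H_0]$ has finitely many $C$-invariants, hence trivial $C$-coinvariants. So we can modify the two lifts to make their commutator lie in $[H_0,H_0]$. Every element of a compact connected semisimple group is a commutator, by Got\^o's theorem \cite{HM}. We can therefore cancel this commutator by a suitable choice of $\rho(a_2),\rho(b_2)\in H_0$.

Now $B=\langle s\rangle$ and $A=\langle s^2\rangle$. The sequence \eqref{eq-ext} does not split, so by Lemma \ref{lem-reduction}(1) the bundle lies in no $\widetilde M_\Gamma(X,\gs)$. The moving part $U$ has $(g-1)\nu$ coordinates $x_a$ of weight $\sqrt{-1}$ and as many coordinates $y_b$ of weight $-\sqrt{-1}$. The ideal $I$ is generated by the products $x_ax_{a'}$ and $y_by_{b'}$. So $\C[Y(U)]$ has a basis consisting of $1$ and the $x_ay_b$. The result follows from \eqref{eq-V} and \eqref{eq-germ}.
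\end{proof}

For $E_7$ we have $\lie g^s=\lie{sl}_4\oplus\lie{sl}_4\oplus\lie{sl}_2$ and $\nu=32$, which gives the example in the introduction.

\subsection{The classification}

\begin{lemma}\label{lem-sp4}
If $G=\Sp(4,\C)$, then $M^\Gamma$ is not reduced.
\end{lemma}

\begin{proof}
Take $\rho=(1,\gamma)$, with values in $\SL(2,\C)\times\SL(2,\C)$. Then $A=\SO(4,\C)$ and $B\cong\mathrm O(4,\C)$, and every lift exchanges the two simple ideals of $\lie{so}_4$. We have $\lie g=\lie{so}_4\oplus\C^4$ and $\lie g^\rho=\lie{so}_4$. Since $g\ge4$, the module $V$ contains $U=\lie{so}_4^{\oplus4}\oplus\C^4$. Consider the $B$-invariant polynomial
$$f(y_1,\dots,y_4,x)=\big(x,\St_4(y_1,\dots,y_4)\,x\big).$$
It vanishes on every $U^s$, because it is alternating in the $y_i$ and $\dim\lie{so}_4^s\le3$. If $y_1,y_2$ lie in one ideal and $y_3,y_4$ in the other, then $\St_4=2[y_1,y_2][y_3,y_4]$. This operator is symmetric and in general non-zero, so $f\ne0$.

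If $f\in I$, then $f$ is a sum of products of two non-constant invariants. Invariants have even degree in $x$, since $-1\in A$, so in each product one factor does not involve $x$. Alternate over the $y_i$. An invariant alternating form on $\lie{so}_4$ of degree between $1$ and $4$ has degree $3$. The other factor is then an invariant in $\lie{so}_4\otimes S^2\C^4$, and there is none. So $f\notin I$, and $f$ is a witness.
\end{proof}

\begin{lemma}\label{lem-levi}
Let $H'$ be the derived group of a Levi subgroup $H\le G$, and suppose that $C\subset H'$. If $M(X,H')^\Gamma$ is not reduced, then $M(X,G)^\Gamma$ is not reduced.
\end{lemma}

\begin{proof}
Let $\rho':\pi_1(X)\to H'$ be a unitary representation defining a non-reduced point. Let $T$ be the maximal compact subgroup of the connected centre of $H$. By Kronecker's theorem there is a homomorphism $\chi:\pi_1(X)\to T$ such that the closed group generated by $\rho'(a_1)\chi(a_1)$ contains $T$. Put $\rho=\rho'\chi$.

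An element which conjugates $\rho$ to $\gamma^j\rho$ centralizes $T$ modulo $Z$. Since $T$ is connected, it centralizes $T$, and so it lies in $H$. Thus the groups $A$ and $B$ for $\rho$ act on $\mathrm{Lie}(H')$ through the corresponding groups for $\rho'$, and they surject onto them. By \eqref{eq-V}, the module $V'$ attached to $\rho'$ is a summand of the module $V$ attached to $\rho$. Hence $\C[Y(V')]\subset\C[Y(V)]$.
\end{proof}

\begin{theorem}\label{th-simple}
The scheme $M(X,G)^\Gamma$ is reduced if and only if $G\cong\SL(2,\C)$.
\end{theorem}

\begin{proof}
Every vector bundle of degree zero is a twist of one with trivial determinant. The local models for $\SL(n,\C)$ and for $\GL(n,\C)$ differ only by a trivial summand of $V$. So the result in type $A$ is Theorem \ref{th-gl} with $d=0$. The fixed locus in type $A$ is never empty, by the existence of stable fixed vector bundles.

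For the other types we use Lemma \ref{lem-levi}. The group $H'$ is a product of simply connected simple groups, and $M(X,H')^\Gamma$ is the product of the corresponding fixed point schemes. It suffices to find $H'\supset C$ with one factor whose fixed scheme is not reduced and with all other factors of type $A$. We specify $H'$ by a set of nodes, in the numbering of Bourbaki, and we write $h_i=\alpha_i^\vee(-1)$.

\emph{Types $E_6$ and $E_7$.} The nodes $\{1,3,4,5,6\}$ and $\{2,4,5,6,7\}$, respectively, give a subgroup $\SL(6,\C)$ containing $Z$.

\emph{Type $B_n$, $n\ge2$.} The centre is generated by $h_n$. The last two nodes give $\Sp(4,\C)$, and Lemma \ref{lem-sp4} applies.

\emph{Type $C_n$, $n\ge3$.} The case $n=3$ is Proposition \ref{prop-four}. For $n\ge4$ the centre is generated by $h_1h_3h_5\cdots$. Take the odd nodes and the node $2$. Then $C$ projects non-trivially to the factor $\SL(4,\C)$ given by $\{1,2,3\}$.

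\emph{Type $D_n$, $n\ge4$.} If $C=\langle h_{n-1}h_n\rangle$, the last three nodes give a subgroup $\SL(4,\C)$ containing $C$. For $n=4$ this covers $|C|=2$ by triality, and $C=Z$ is Proposition \ref{prop-four}. In the remaining cases $n\ge5$, and we use that $Z$ lies in the group given by the odd nodes together with $n-1$ and $n$. If $n$ is odd, $Z$ projects injectively to the factor $\SL(4,\C)$ given by the last three nodes. If $n$ is even, $C$ contains $h_1h_3\cdots h_{n-3}h_j$ for $j=n-1$ or $j=n$. After adding the node $2$, it projects non-trivially to the factor $\SL(4,\C)$ given by $\{1,2,3\}$.

The groups $G_2$, $F_4$ and $E_8$ have trivial centre, so they do not occur.
\end{proof}

\end{document}
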